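\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mo}{\mathcal{O}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\pic}{\mathrm{Pic}}

\begin{document}
\title[Numerically trivial automorphisms when $\MakeLowercase{q}=2$]{A short proof that surfaces of general type with $\MakeLowercase{q}=2$ and a numerically trivial automorphism are isogenous to a product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wenfei Liu proved that a minimal surface of general type with irregularity two, whose automorphism group does not act faithfully on rational cohomology, is isogenous to a product of unmixed type. We give a short proof. A determinant produces a fibration on an \'etale cover of the surface, and the Hurwitz formula on the base curve shows that its Hodge bundle has degree zero. No earlier result on numerically trivial automorphisms of surfaces is needed.
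\end{abstract}
\maketitle

\section*{Introduction}
An automorphism of a curve of genus at least two is determined by its action on cohomology. For surfaces of general type this can fail, and one would like to describe the exceptions. Call an automorphism \emph{numerically trivial} if it induces the identity on rational cohomology. Many of the known exceptions are \emph{isogenous to a product of unmixed type} \cite{Cat00}: they are quotients $(C_1\times C_2)/G$, where the $C_i$ are curves of genus at least two and the finite group $G\subset\aut(C_1)\times\aut(C_2)$ acts freely on the product.

Cai, Liu and Zhang \cite{CLZ13} showed that there are no exceptions of irregularity $q\geq3$, and they classified those with $q=2$ that are isogenous to a product. Liu \cite{Liu18} then proved that their list is complete. For the present state of the subject, see \cite{CF26}.

\begin{thm}[Liu]\label{thm: main}
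Let $S$ be a minimal smooth projective surface of general type with $q(S)=2$. Suppose that some automorphism of $S$ other than the identity is numerically trivial, or merely acts trivially on $H^*(S,\mo_S)$. Then $S$ is isogenous to a product of unmixed type.
\end{thm}

Liu states the theorem under the first hypothesis, which implies the second by Hodge theory. His proof starts from the result of \cite{CLZ13} that the automorphism is an involution with isolated fixed points and that $K_S^2=8\chi(\mo_S)$; this rests on the Severi and Bogomolov--Miyaoka--Yau inequalities. He applies the classification of surfaces on the Severi line \cite{BPS16, LZ19} to the quotient and analyses the singularities of the resulting branch curve. He then lifts an involution by means of Nori's theorem on fundamental groups, which exhibits the Albanese map as a bidouble cover, and concludes by a criterion of Serrano.

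The proof below uses none of these steps, and never determines the order of the automorphism, its fixed locus or the degree of the Albanese map. It has two parts. We first construct an \'etale cover $S'\to S$ and a fibration $f'\colon S'\to C$ such that the automorphism acts nontrivially on $C$. We then deduce from Riemann--Roch and Hurwitz on $C$ that $\deg f'_*\omega_{S'/C}\leq0$, so that $f'$ is a fibre bundle. Besides Hodge theory, the Lefschetz fixed point theorem and basic surface theory, we quote only the two classical theorems at the start of Section~\ref{sec: pre}.

The first part has precedents. Twisted canonical sections on $S$ and on its quotient are compared in \cite[Section~2]{CLZ13}, where generic vanishing yields a pencil of genus one. Jiang \cite{Jia16} uses generic vanishing to describe the eventual paracanonical maps of surfaces and threefolds, which control the covers preserving $\chi(\omega)$. Jiang, Liu and Zhao \cite{JLZ21} apply that work and the Chen--Jiang decomposition to automorphisms acting trivially on $H^*(\mo)$. We do not need those theories, but we borrow three ideas from the same circle: finding a twist by Mukai's theorem, as in \cite{Hac04}; wedging twisted forms with untwisted ones, as in \cite{GL87}; and Beauville's twisted Castelnuovo--de Franchis lemma \cite{Bea92}, which we reprove.

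For completeness we also derive Liu's application.

\begin{cor}[Liu]\label{cor: rigid}
On a smooth projective surface of general type with $q=2$, minimal or not, the only automorphism homotopic to the identity is the identity.
\end{cor}

\medskip
\noindent{\bf Notation and Conventions.} The ground field is $\C$. A \emph{fibration} is a surjective morphism with connected fibres onto a smooth projective curve. Line bundles in $\pic^0$ carry their flat unitary connections. When an automorphism $\sigma$ of finite order acts on a vector space or sheaf $M$, we write $M^\zeta$ for the part with eigenvalue $\zeta$. For a $\sigma$-equivariant coherent sheaf $\mf$ we put
\[
\chi^\zeta(\mf)=\sum_i(-1)^i\dim H^i(\mf)^\zeta.
\]
A bundle pulled back by a $\sigma$-invariant morphism is always given the natural action, for which pulled back sections are invariant.

\section{Preliminaries}\label{sec: pre}
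The Fourier--Mukai transform is an equivalence of derived categories \cite[Theorem~2.2]{Muk81}. In particular it kills no nonzero object, which means the following.

\begin{thm}[Mukai]\label{thm: mukai}
Let $\mf$ be a nonzero object of the bounded derived category of coherent sheaves on an abelian variety $A$. Then $H^*(A,\mf\otimes\alpha)\neq0$ for some $\alpha\in\pic^0(A)$.
\end{thm}

The second theorem goes back to Parshin and Arakelov.

\begin{thm}[{\cite[Theorem~III.18.2]{BHPV}}]\label{thm: arakelov}
Let $f\colon Y\to C$ be a relatively minimal fibration of a smooth projective surface, with fibres of genus at least two. Then $\deg f_*\omega_{Y/C}\geq0$, with equality only if $f$ is a holomorphic fibre bundle.
\end{thm}

We also need two elementary lemmas. The first is due to Beauville \cite{Bea92}.

\begin{lem}\label{lem: cdf}
Let $Y$ be a smooth projective surface and let $L\in\pic^0(Y)$ be nontrivial. Let $\theta\in H^0(\Omega^1_Y)$ and $\eta\in H^0(\Omega^1_Y\otimes L)$ be nonzero forms with $\theta\wedge\eta=0$, so that $\eta=h\theta$ for a meromorphic section $h$ of $L$. Then there is a fibration $f\colon Y\to B$ with $g(B)\geq1$ such that $\theta$ is pulled back from $B$ and the zeros and poles of $h$ lie in fibres.
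\end{lem}
\begin{proof}
By Hodge theory $\theta$ and $\eta$ are closed, so $dh\wedge\theta=0$ in any flat local frame of $L$. The closed form $dh/h$ is independent of the frame. Hence $dh/h=u\theta$ for a rational function $u$, and $du\wedge\theta=0$. Every component of the divisor of $h$ is a pole of $u$. This divisor is nonzero because $L$ is nontrivial, so $u$ is not constant.

Resolve the indeterminacy of $u$ and take the Stein factorization, obtaining a fibration $f$ over a curve $B$. The form $\theta$ restricts to zero on the general fibre, so it comes from a holomorphic form on $B$. Thus $g(B)\geq1$, and $f$ is already a morphism on $Y$. The poles of $u$ lie in its fibres.
\end{proof}

The second lemma is a weak form of the Chevalley--Weil formula.

\begin{lem}\label{lem: curve}
Let $\sigma$ be an automorphism of prime order $p$ of a smooth projective curve $C$, with $b:=g(C/\sigma)\geq1$. Let $W$ be a $\sigma$-equivariant vector bundle of rank $r$ on $C$. If $\chi^\zeta(W)=0$ for some $p$-th root of unity $\zeta$, then $\deg W\leq r\deg\omega_C$.
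\end{lem}
\begin{proof}
Let $\pi\colon C\to C/\sigma$ be the quotient map and $R$ its ramification divisor. The bundle $V=(\pi_*W)^\zeta$ has rank $r$ and $\chi(V)=0$. By Riemann--Roch, $\deg V=r(b-1)\leq r(2b-2)$.

The natural map $\pi^*V\to W$ is an isomorphism away from the fixed points of $\sigma$. At a fixed point, choose a local parameter $z$ and a frame $e_1,\dots,e_r$ of $W$, all eigenvectors of $\sigma$. Then $V$ has a frame $z^{k_1}e_1,\dots,z^{k_r}e_r$ with $0\leq k_i\leq p-1$. So the cokernel of $\pi^*V\to W$ has length at most $r\deg R$, and by the Hurwitz formula
\[
\deg W\leq p\deg V+r\deg R\leq r\bigl(p(2b-2)+\deg R\bigr)=r\deg\omega_C.\qedhere
\]
\end{proof}

\section{The Albanese map and a fibration}\label{sec: alb}
Let $S$ be as in Theorem~\ref{thm: main}, with Albanese map $a\colon S\to A$. Since $\aut(S)$ is finite, we can choose an automorphism $\sigma$ of prime order $p$ acting trivially on $H^*(S,\mo_S)$. By Hodge symmetry and Serre duality, it acts trivially on $H^0(\Omega_S^1)$ and on $H^*(\omega_S)$. In particular it induces a translation of $A$. It also has a fixed point, because its holomorphic Lefschetz number is $\chi(\mo_S)>0$. Hence $a\circ\sigma=a$.

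It follows that $Ra_*\omega_S$ is the direct sum of its eigen-summands $\mf_\zeta$, indexed by the $p$-th roots of unity. For $\alpha\in\pic^0(A)$ we have
\[
H^i(A,\mf_\zeta\otimes\alpha)=H^i(S,\omega_S\otimes a^*\alpha)^\zeta.
\]
These spaces vanish when $\zeta\neq1$ and $\alpha$ is trivial. As the Euler characteristic does not depend on $\alpha$, we get
\begin{equation}\label{eq: chi}
\chi^\zeta(\omega_S\otimes a^*\alpha)=0\qquad\text{for all }\zeta\neq1\text{ and }\alpha\in\pic^0(A).
\end{equation}

\begin{prop}\label{prop: forms}
There are a $p$-th root of unity $\zeta\neq1$, a nontrivial line bundle $L=a^*\alpha$ with $\alpha\in\pic^0(A)$, and nonzero forms $\theta\in H^0(\Omega^1_S)$ and $\eta\in H^0(\Omega^1_S\otimes L)^\zeta$ such that $\theta\wedge\eta=0$.
\end{prop}
\begin{proof}
A general fibre $Z$ of $S\to a(S)$ is a finite set or a curve of genus at least two. In either case $\sigma$ acts nontrivially on $Z$, and hence on $H^0(Z,\omega_Z)$, which is the corresponding fibre of $a_*\omega_S$. So $\mf_\zeta\neq0$ for some $\zeta\neq1$. Theorem~\ref{thm: mukai} gives $L=a^*\alpha$ with $H^*(\omega_S\otimes L)^\zeta\neq0$.

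Here $\alpha$ is nontrivial, and so is $L$, since $a^*$ is an isomorphism on $\pic^0$. Thus $H^2(\omega_S\otimes L)=0$, and \eqref{eq: chi} gives
\[
n:=\dim H^0(\omega_S\otimes L)^\zeta=\dim H^1(\omega_S\otimes L)^\zeta>0.
\]
The space $H^1(\omega_S\otimes L)$ is dual to $H^1(L^{-1})$, which by Hodge theory is complex conjugate to $H^0(\Omega_S^1\otimes L)$. Duality and conjugation each invert the eigenvalues of $\sigma$. Therefore, for $\theta\in H^0(\Omega^1_S)$,
\[
\theta\wedge{}\colon H^0(\Omega^1_S\otimes L)^\zeta\longrightarrow H^0(\omega_S\otimes L)^\zeta
\]
is a map between spaces of the same dimension $n$. Its determinant is a homogeneous polynomial of degree $n>0$ in $\theta\in H^0(\Omega^1_S)\cong\C^2$, so it vanishes at some $\theta\neq0$.
\end{proof}

We fix $\zeta,\alpha,L,\theta,\eta$ as in the proposition. For an isogeny $A'\to A$, the \'etale cover $S'=S\times_AA'$ of $S$ is connected, because $\pi_1(S)\to\pi_1(A)$ is surjective. We let $\sigma$ act on $S'$ through the first factor, so that $S'\to A'$ is $\sigma$-invariant.

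\begin{prop}\label{prop: fibration}
There are elliptic curves $E,T$ and an isogeny $\mu\colon E\times T\to A$ with the following property. Put $S'=S\times_A(E\times T)$, and let $S'\xrightarrow{f'}C\to E$ be the Stein factorization of the map to $E$. Then:
\begin{enumerate}
\item[(i)] on a general fibre of $f'$, the map to $T$ is nonconstant and the pullback of $\theta$ is zero;
\item[(ii)] the automorphism of $C$ over $E$ induced by $\sigma$ is nontrivial.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\eta=h\theta$, so that $\sigma^*h=\zeta h$. Let $f\colon S\to B$ be the fibration of Lemma~\ref{lem: cdf} and $F$ a general fibre; then $h$ trivializes $L|_F$. The composite of $f$ with an Abel--Jacobi embedding $B\hookrightarrow J(B)$ equals $\varphi\circ a$ for a surjective homomorphism $\varphi\colon A\to J(B)$. In particular $\sigma(F)=F$.

If $a(F)$ were a point, $h|_F$ would be a nonzero constant in the fibre of $\alpha$ at that point, contradicting $\sigma^*h=\zeta h$. So $a(F)$ is a curve in a fibre of $\varphi$. Hence the identity component $T$ of $\ker\varphi$ is an elliptic curve, and $a(F)$ is a translate of $T$. Since $\alpha$ becomes trivial on a finite cover of this translate, $\alpha|_T$ has finite order $N$. By Poincar\'e reducibility $A$ contains an elliptic subgroup $E\neq T$. Set $\mu(x,y)=x+Ny$. Then $\mu^*\alpha$ is the pullback of $\alpha|_E$ by the first projection.

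As $\varphi\circ\mu$ factors through $E$, a general fibre $F'$ of $f'$ maps onto a general fibre of $f$. This gives (i). On $S'$ the bundle $L$ comes from $E$, so the pullback of $h$ is a nonzero constant along $F'$. The relation $\sigma^*h=\zeta h$ now forces $\sigma(F')\neq F'$, which is (ii).
\end{proof}

\section{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm: main}]
Take $f'\colon S'\to C$ as in Proposition~\ref{prop: fibration}. The sheaf $\mu_*\mo_{E\times T}$ is a direct sum of line bundles $\alpha_j\in\pic^0(A)$. So the direct image of $\omega_{S'}$ on $S$ is, equivariantly, $\bigoplus_j\omega_S\otimes a^*\alpha_j$, and \eqref{eq: chi} gives $\chi^\zeta(\omega_{S'})=0$.

Let $dt$ be the pullback to $S'$ of a nonzero holomorphic form on $T$. It is $\sigma$-invariant, and wedging with it defines an equivariant sequence
\begin{equation}\label{eq: W}
0\longrightarrow\omega_C\xrightarrow{\ \wedge dt\ }f'_*\omega_{S'}\longrightarrow W\longrightarrow0,
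\end{equation}
where $W$ is the cokernel. We check that the first map vanishes at no point $c\in C$, so that the sequence is exact and $W$ is a vector bundle. The map $S'\to T$ has positive degree on the general fibre of $f'$, hence on some component of the fibre over $c$. Let $m$ be the multiplicity of that component and $z$ a local parameter at $c$. At a general point of the component there are coordinates $(x,t)$ with $z=x^m$. The form $dz\wedge dt=mx^{m-1}dx\wedge dt$ is not divisible by $z$, as required.

By relative duality $R^1f'_*\omega_{S'}\cong\omega_C$, canonically and hence equivariantly. The Leray spectral sequence and \eqref{eq: W} give
\[
\chi^\zeta(W)=\chi^\zeta(f'_*\omega_{S'})-\chi^\zeta(\omega_C)=\chi^\zeta(\omega_{S'})=0.
\]
Now $\sigma$ has order $p$ on $C$, and $C/\sigma$ has positive genus because it maps onto $E$. So Lemma~\ref{lem: curve} applies, and with \eqref{eq: W} it yields
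\[
\deg f'_*\omega_{S'/C}=\deg(W\otimes\omega_C^{-1})\leq0.
\]
The surface $S'$ is minimal of general type, being \'etale over $S$. By Theorem~\ref{thm: arakelov}, $f'$ is a fibre bundle. Its fibre $D$ has finite automorphism group, so the bundle becomes trivial over a finite \'etale cover $C'\to C$. Thus $C'\times D$ is a finite \'etale cover of $S$, and both factors have genus at least two.

It remains to pass to a Galois cover and check the type. The group $\Gamma=\pi_1(S)$ acts on the bidisk $\Delta\times\Delta$ and contains $\Gamma_0=\pi_1(C')\times\pi_1(D)$ with finite index. Every automorphism of the bidisk preserves or exchanges the two factors. By Proposition~\ref{prop: fibration}~(i), $\theta$ lifts to a nonzero $\Gamma$-invariant form pulled back from the first factor, so $\Gamma\subset\aut(\Delta)\times\aut(\Delta)$. Hence each conjugate of $\Gamma_0$ in $\Gamma$ is a product of subgroups of the two factors. So is the intersection of these conjugates, a normal subgroup $\Gamma_1\times\Gamma_2$ of finite index in $\Gamma$. With $C_i=\Delta/\Gamma_i$ and $G=\Gamma/(\Gamma_1\times\Gamma_2)$ we obtain $S=(C_1\times C_2)/G$, where $G$ acts freely and preserves the factors.
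\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: rigid}]
Suppose that $\sigma\neq\mathrm{id}$ is homotopic to the identity. Blowing down changes neither $H^*(\mo)$ nor the fundamental group. So $\sigma$ descends to a nontrivial automorphism $\sigma_0$ of the minimal model $S$ which is trivial on $H^*(S,\mo_S)$ and inner on $\Gamma=\pi_1(S)$. By Theorem~\ref{thm: main}, $S=(\Delta\times\Delta)/\Gamma$, and $\Gamma$ contains a product $\Gamma_1\times\Gamma_2$ of cocompact Fuchsian groups. Since $\sigma_0$ is inner on $\Gamma$, one of its lifts to the bidisk commutes with $\Gamma$. Commuting with $\Gamma_1\times1$, this lift cannot exchange the factors. It is therefore a pair $(\gamma_1,\gamma_2)$ with $\gamma_i$ centralizing $\Gamma_i$. A cocompact Fuchsian group has trivial centralizer in $\aut(\Delta)$, so $\sigma_0=\mathrm{id}$, a contradiction.
\end{proof}

\end{document}
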